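\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bb}{{\mathsf b}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title[]{Exact ground state free energy\\ of the quantized six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine the ground state free energy of the quantized six-vertex model in the regime $q=e^{-i\hbar/2}$, where its Boltzmann weights are positive operators. It is defined as the least expectation value of the logarithm of the partition function among states with prescribed mean fields. For fixed boundary conditions of any interior slope, and for domain wall boundary conditions, its thermodynamic limit is $\gamma=1+\hbar/2\pi$ times the free energy of the classical free fermion model with weights raised to the power $1/\gamma$. The formula is exact for every $\hbar>0$. On a torus it bounds the whole spectrum of the layer transfer matrix from below by a Mahler measure.

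\section{Introduction}

The tetrahedron equation \cite{Zam80} yields commuting layer transfer matrices in three dimensions, and a basic aim of solving it is to compute the free energy of the resulting models. One of the simplest of them is the quantized six-vertex model, whose weights lie in the $q$-Weyl algebra. Its $L$ operator generalizes those in \cite{BS06,BMS08} and is due to Kuniba, Matsuike and Yoneyama \cite{KMY}, who solved the associated $RLLL$ relation. The algebraic structure has since been clarified. The $R$ comes from quantum cluster mutations \cite{IKSTY}. The layer transfer matrices commute and are related to quantized dimer models \cite{IKTY,GK}, and at roots of unity they lead to free parafermion spectra \cite{IKTY2}.

Much less is known when the layer is large in both directions. The free energies of the Zamolodchikov model \cite{Bax86} and its generalization \cite{BB92} were derived from functional relations. Results of that kind for models built on the modular 3D $R$ are announced in \cite{BKMS}, and a related spin lattice is studied in \cite{Ser}. We know of no formula for the quantized six-vertex model itself at generic $q$.

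In this paper we solve the model in the regime where the weights are positive operators. The partition function $\cZ$ of a rectangle is then a positive operator with one canonical pair per vertex. We minimize the expectation of $\log \cZ$ over all states in which the canonical variables have mean zero. The main result, Theorem \ref{th:main}, is that the limit per vertex is
\begin{equation}\label{rule}
\gamma\, \sigma_{\rm classical}\bigl(r^{1/\gamma},s^{1/\gamma},f^{1/\gamma},g^{1/\gamma}\bigr),
\qquad \gamma=1+\frac{\hbar}{2\pi},
\end{equation}
where $r,s,f,g$ are the parameters of the $L$ operator. For periodic boundary conditions we prove one inequality only: the corresponding expression bounds the spectrum of the layer transfer matrix from below (Theorem \ref{th:torus}). Equality in that case is left as Conjecture \ref{con}.

The proof uses no Bethe ansatz and no analyticity hypothesis. The lower bound rests on a sharp uncertainty principle for the octahedron recurrence, which forces the surface tension of \emph{every} state to obey a Monge--Amp\`ere inequality. The upper bound comes from the vacuum of chiral free bosons, where $\gamma$ appears as a scaling dimension.

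Several ingredients are borrowed. We use the quantum mutations and flag configurations of Fock and Goncharov \cite{FG06,FG09}, Postnikov's reduction of planar graphs \cite{Po}, and the Weil--Gelfand--Zak form of the tetrahedral weight due to Andersen and Kashaev \cite{AK}. The free boson weights follow \cite{BLZ}. Our Monge--Amp\`ere inequality is a quantum counterpart of the classical one in \cite{PR,KOS}. The factor $\gamma$ is akin to the factor $(\bb+\bb^{-1})^2$ predicted for large rank Chern--Simons theory in \cite{GKL}.

The paper is arranged as follows. Section \ref{s:model} defines the model and states the results. Section \ref{s:net} treats it as a quantum dimer network. The uncertainty principle is proved in Section \ref{s:pt}. Sections \ref{s:low} and \ref{s:up} establish the lower and the upper bound. Section \ref{s:dis} contains a summary and the open problem.

\section{Quantized six-vertex model and its free energy}\label{s:model}

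\subsection{Weyl representations and states}
Fix $\hbar>0$ and put $\bb=(\hbar/2\pi)^{1/2}$, $\gamma=1+\bb^2$. Let $E$ be a finite dimensional real vector space with a skew form. A \emph{Weyl representation} assigns to $x\in E$ a self-adjoint operator, again written $x$, such that $x\mapsto e^{ix}$ is strongly continuous and
\[
e^{ix}e^{iy}=e^{-i\hbar\br xy/2}e^{i(x+y)},\qquad\text{so that}\quad [x,y]=i\hbar\br xy .
\]
Real constants may be added to the $x$'s. Operators that belong to one such representation form a \emph{Weyl family}.

A \emph{state} is a unit vector $\xi$, in any Weyl representation, that lies in the domain of all monomials in the $x$'s. We write $\omega(A)=(\xi,A\xi)$. By taking direct sums, convex combinations of states are states. A sum of exponentials $e^x$ always means the sum of closed quadratic forms. We will use $\omega(\log A)\le\log\omega(A)$, and $\omega(\log A)\le\omega(\log B)$ for $0<A\le B$.

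\subsection{Partition function}
Let $\br uv=\frac12$ and $r,s,f,g>0$. The nonzero elements of the $L$ operator are
\begin{equation}\label{L}
\cL^{00}_{00}=r,\quad \cL^{11}_{11}=s,\quad \cL^{10}_{10}=fe^u,\quad \cL^{01}_{01}=ge^u,\quad
\cL^{10}_{01}=e^{-v},\quad \cL^{01}_{10}=rs\,e^v+fg\,e^{2u+v}.
\end{equation}
This is the $L$ operator of \cite{KMY} with $X=e^u$, $Z=e^{-v}$, $q=e^{-i\hbar/2}$, $f=tw$ and $g=-qt$.

Place a vertex, with its own pair $(u,v)$, in each unit cell of $\Z^2$. The indices $i,a,j,b$ of $\cL^{ab}_{ij}$ are the spins on the left, right, bottom and top sides of the cell. Configurations are described by \emph{height functions} $h:\Z^2\to\Z$, for which the spins $h(x,y+1)-h(x,y)$ and $h(x,y)-h(x+1,y)$ lie in $\{0,1\}$. The \emph{slope} of a real function $h$ is $\rho(h)=(\partial_yh,-\partial_xh)$. For $\rho\in[0,1]^2$ put
\[
\bar h_\rho=\rho_1y-\rho_2x,\qquad h_\rho=\lfloor\rho_1y\rfloor-\lfloor\rho_2x\rfloor .
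\]
On $\square_n=[0,n]^2$, the domain wall boundary condition $h_{\rm DW}$ has spin $1$ on the left and top sides and spin $0$ on the other two.

For a lattice rectangle $D$, let $\cZ(D,h)$ be the sum, over the configurations in $D$ that agree with $h$ on $\partial D$, of the tensor product of the weights \eqref{L}. Call a state \emph{centered} if $\omega(u)=\omega(v)=0$ in every cell. The \emph{ground state free energy} is
\begin{equation}\label{E}
\cE(D,h)=\inf\{\omega(\log\cZ(D,h))\mid \omega\text{ is centered}\}.
\end{equation}
Some such constraint is needed, because a shift of $u$ or $v$ just changes the weights. Thus $\cE$ is the ground state energy of $\log\cZ$ at prescribed mean fields. For commuting $u,v$, Jensen's inequality would make it the logarithm of the ordinary partition function.

\subsection{Main results}
Set
\begin{align*}
\mathcal R_\gamma(B)&=\gamma\oint_{|z|=|w|=1}\log\bigl|r^{1/\gamma}+(fe^{B_1})^{1/\gamma}z+(ge^{B_2})^{1/\gamma}w-(se^{B_1+B_2})^{1/\gamma}zw\bigr|\,\frac{dz}{2\pi iz}\frac{dw}{2\pi iw},\\
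\sigma_\gamma(\rho)&=\inf_{B\in\R^2}\bigl(\mathcal R_\gamma(B)-B\cdot\rho\bigr),\qquad
c_\gamma=\gamma\log\bigl((rs)^{1/\gamma}+(fg)^{1/\gamma}\bigr).
\end{align*}
Then $\sigma_1$ is the free energy at fixed slope of the square lattice dimer model, and $\sigma_\gamma$ is \eqref{rule}. Two classical facts will be used. By scaling they hold for any $\gamma>0$.
\begin{itemize}
\item[(C1)] $\sigma_\gamma$ is concave and continuous on $[0,1]^2$. It is linear on each side, with values $\log r$, $\log f$, $\log g$, $\log s$ at $(0,0),(1,0),(0,1),(1,1)$. In the interior it is smooth and $\det D^2\sigma_\gamma=\pi^2\gamma^2$ \cite{KOS}.
\item[(C2)] The maximum of $\int\sigma_\gamma(\rho(h))$ over Lipschitz functions on $[0,1]^2$ with slopes in $[0,1]^2$ and boundary values $y(1-x)$ is attained and equals $c_\gamma/2$. This is the variational principle \cite{CKP,Kuc} combined with the classical domain wall partition function $(rs+fg)^{n(n+1)/2}$ \cite{Pr}.
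\end{itemize}

\begin{theorem}\label{th:main}
Let $\hbar,r,s,f,g>0$.

{\rm (i)} If $\rho\in(0,1)^2$ and $h_n$ are height functions with $h_n-\bar h_\rho=o(n)$ uniformly on $\partial\square_n$, then
\[
\lim_{n\to\infty}n^{-2}\,\cE(\square_n,h_n)=\sigma_\gamma(\rho).
\]

{\rm (ii)} For the domain wall boundary condition,
\[
\lim_{n\to\infty}n^{-2}\,\cE(\square_n,h_{\rm DW})=\frac\gamma2\log\bigl((rs)^{1/\gamma}+(fg)^{1/\gamma}\bigr).
\]
\end{theorem}

The layer transfer matrix $T_n$ is the sum over all periodic configurations on $\square_n$. Its spectral parameters can be absorbed into $r,s,f,g$. It conserves the sum of the $u$'s in each row and column, and we take the sector in which these sums vanish. So $T_n$ acts on $L^2(\mathcal U)$, where $\mathcal U$ is the space of real $n\times n$ matrices with zero row and column sums.

\begin{theorem}\label{th:torus}
$\displaystyle\liminf_{n\to\infty}n^{-2}\log\inf\operatorname{spec}T_n\ \ge\ \mathcal R_\gamma(0)=\max_\rho\sigma_\gamma(\rho)$.
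\end{theorem}

Multiplying $r,s,f,g$ by $\lambda$ multiplies $\cZ(\square_n,h)$ and $T_n$ by $\lambda^{n^2+O(n)}$. Hence we assume $r,s,f,g\ge1$ from now on.

\section{Quantum dimer networks}\label{s:net}

\subsection{Quantum dilogarithm}
Faddeev's function (see \cite{FKV}) will be used in the normalization
\[
\Phi(y)=\exp\int_{\R+i0}\frac{e^{-iky}\,dk}{4k\sinh(\pi k)\sinh(\pi\bb^2k)} .
\]
It is holomorphic and nonzero for $|\mathrm{Im}\,y|<\pi\gamma$ and unimodular on $\R$. It tends to $1$ as $\mathrm{Re}\,y\to-\infty$, and is asymptotic to a phase times $e^{iy^2/2\hbar}$ as $\mathrm{Re}\,y\to+\infty$. For real $y$ one has $|\Phi(y\mp i\hbar/2)|^{\pm2}=1+e^y$ and
\begin{equation}\label{phi}
\phi(y):=-i\hbar\frac{\Phi'(y)}{\Phi(y)}=\int_\R\log(1+e^{y+\bb^2\zeta})\frac{d\zeta}{4\cosh^2(\zeta/2)}\ \ge\ \max(0,y).
\end{equation}
In a Weyl representation the unitary $\Phi(y)$ preserves states, and
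\begin{align}
\Phi(y)^{-1}\ell\,\Phi(y)&=\ell+\br y\ell\,\phi(y),\label{ad}\\
\Phi(y)^{-1}e^\ell\,\Phi(y)&=e^\ell+e^{\ell+y}\quad(\br y\ell=1),\qquad
\Phi(y)^{-1}(e^\ell+e^{\ell+y})\Phi(y)=e^\ell\quad(\br y\ell=-1).\label{forms}
\end{align}
The identities \eqref{forms} hold as closed forms. Indeed, for $\br y\ell=1$ the operator $e^{\ell/2}$ is the shift $y\mapsto y-i\hbar/2$, and its domain is the Hardy space of the strip in between. Moreover $\ell+y=e^{-iy^2/2\hbar}\ell\,e^{iy^2/2\hbar}$, and $|\Phi|\asymp1+|e^{iy^2/2\hbar}|$ on that strip. The second identity is proved in the same way with $\Phi^{-1}$.

\subsection{Networks}
Consider a bipartite graph in a disk, some of whose leaves, the \emph{terminals}, lie on the boundary circle. A \emph{real matching} is a function $m$ on the edges whose sum at each non-terminal vertex is $1$. It is a \emph{matching} if it takes values in $\{0,1\}$. Let $x_0$ and $x_e$, for the edges $e$, be a Weyl family, and set $\ell_m=x_0+\sum m_ex_e$.

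For a face $F$ that does not touch the circle, walk around $\partial F$ with $F$ on the left and put $y_F=\sum\pm x_e$, with the sign $+$ for steps from black to white. These data form a \emph{network} if
\begin{equation}\label{Q}
\br{y_F}{\ell_m}=\chi(F)+\sum_{e\in\partial F}\bigl(m_e-\tfrac12\bigr)
\end{equation}
for all such $F$ and all real matchings. Here $\chi$ is the Euler characteristic and edges are counted with multiplicity. This is a form of the commutation relations in \cite{GK}.

For a matching $m$, let $I(m)$ consist of the covered black terminals and the uncovered white terminals. Its size does not depend on $m$. Define
\[
\Delta_I=\sum_{m:\,I(m)=I}e^{\ell_m},\qquad a_I=\log\Delta_I\quad(\Delta_I\neq0).
\]

The model \eqref{L} is such a network. Take as vertices the midpoints of the sides of the cells, black on the vertical sides. In each cell join the four midpoints W, S, E, N by edges with
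\[
x_{\rm SE}=\log r+v,\quad x_{\rm WN}=\log s+v,\quad x_{\rm WS}=\log f+u+v,\quad x_{\rm EN}=\log g+u+v .
\]
Let $x_0=-\sum v$, and attach a terminal to each boundary midpoint by an edge with $x_e=0$. The midpoints W, S, E, N are covered from outside the cell when $i=0$, $j=1$, $a=1$, $b=0$, respectively. Then $\Delta_I=\cZ(D,h)$, where $I$ consists of the spins $1$ on the left and bottom sides and the spins $0$ on the right and top sides.

The faces are centered at the cells and at the interior lattice points. Their variables are
\[
2u+\log\frac{fg}{rs},\qquad -(u+v)_{\rm SW}-(u+v)_{\rm NE}+v_{\rm NW}+v_{\rm SE}-\log\frac{fg}{rs},
\]
where the subscripts name the four cells around the point. Each cell contributes $v(\sum m_e-1)+u(m_{\rm WS}+m_{\rm EN})$ to $\ell_m$, up to a constant, and \eqref{Q} follows directly.

\begin{lemma}\label{le:moves}
Deleting an edge turns a network into a network. So do the following moves, which moreover preserve all the operators $\Delta_I$: {\rm (a)} removing an isolated edge, or contracting or inserting a bivalent vertex; {\rm (b)} merging two edges that bound a face $F$; {\rm (c)} the square move at a quadrilateral face $F$. In {\rm (b)} and {\rm (c)} the new variables are replaced by their conjugates $\Phi(y_F)^{-1}x\,\Phi(y_F)$.
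\end{lemma}

\begin{proof}
When an edge with $m_e=0$ is deleted, the total Euler characteristic of the adjacent faces drops by one. This compensates the two lost terms $-\frac12$ in \eqref{Q}.

For (a), a vector may be added to all edges at a non-terminal vertex and subtracted from $x_0$ without changing any $\ell_m$ or $y_F$. So we may assume that the edges in question carry $0$. The two edges at a bivalent vertex contribute $0$ to the right side of \eqref{Q}, and an isolated edge contributes $1$, which compensates the change of $\chi$.

For (b), delete the edge that has sign $+$ in $y=y_F$. The matchings that use one of the two edges come in pairs $\ell,\ell+y$ with $\br y\ell=1$. The others have $\br y\ell=0$. Apply \eqref{forms}.

For (c), let $y=y_F=x_1-x_2+x_3-x_4$. Replace the square by four legs carrying $0$ and an inner square with $x_i'=x_{i+2}-x_2-x_4$, and add $x_2+x_4$ to $x_0$. Real matchings correspond bijectively, with $\ell_{m'}=\ell_m$, if the leg between the sides $i-1$ and $i$ gets $m_{i-1}+m_i$ and
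\[
m_i'=m_{i+2}\quad(i\text{ odd}),\qquad m_i'=1-m_{i-1}-m_i-m_{i+1}\quad(i\text{ even}).
\]
The new square has the variable $-y$, and $\sum m_i'-1=1-\sum m_i$. Across an odd side, the face variable increases by $y$ and the right side of \eqref{Q} by $\sum m_i-1=\br y{\ell_m}$. Across an even side neither changes. So \eqref{Q} persists.

Matchings with two edges of $F$ come in pairs $\ell,\ell+y$ with $\br y\ell=1$, and each pair gives one new matching $\ell$. A matching with one edge has $\br y\ell=0$ and gives one new matching $\ell$. A matching with no edge has $\br y\ell=-1$ and gives two, $\ell$ and $\ell+y$. Again apply \eqref{forms}.
\end{proof}

We recall Postnikov's theorem \cite[\S\S12--13]{Po}; see \cite{Lam} for the bipartite form. By the moves (a)--(c) and the deletion of edges that lie in no matching, any graph having a matching can be brought to a reduced graph. Reduced graphs with the same family of sets $I(m)$ are related by (a) and (c). A terminal can also be \emph{fixed}, by deleting its edge or by declaring it a non-terminal vertex.

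\begin{proposition}\label{pr:pl}
{\rm (i)} Each $a_I$ is conjugate to an element of the Weyl family by a unitary that preserves states.

Suppose now that $\Delta_I\ne0$ for every $I$ of the right size.

{\rm (ii)} If $I\setminus J$ and $J\setminus I$ lie in disjoint arcs, then $a_I,a_J$ form a Weyl family.

{\rm (iii)} Let $1,2,3,4$ be terminals in clockwise order, and write $a_{ij}=a_{S\cup\{i,j\}}$ for a fixed set $S$ of other terminals. Then $a_{12},a_{34},a_{14},a_{23},a_{13}$ form a Weyl family. The element $Y=a_{14}+a_{23}-a_{12}-a_{34}$ commutes with the first four, $\br Y{a_{13}}=-1$, and
\begin{equation}\label{oct}
a_{24}=\Phi(Y)^{-1}(a_{12}+a_{34}-a_{13})\Phi(Y)=a_{12}+a_{34}-a_{13}+\phi(Y).
\end{equation}
\end{proposition}

\begin{proof}
For (i), fix all the terminals. The network then reduces to the empty graph.

For (ii), fix the terminals outside the symmetric difference of $I$ and $J$, and reduce to Postnikov's $k\times k$ grid network with source set $I\setminus J$. Both $I$ and $J$ have a unique matching there, given by the empty family of paths and by the unique family of $k$ disjoint paths.

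For (iii), fix all the other terminals and reduce to one square with four legs and with $1,3$ black. The five sets $12,34,14,23,13$ have unique matchings, and $Y=y_F$. The set $24$ has two matchings $\ell,\ell+Y$, with $\ell=a_{12}+a_{34}-a_{13}$. Now use \eqref{ad}, \eqref{forms} and \eqref{Q}.
\end{proof}

The reductions act term by term. Hence, for networks built on mutually commuting variables, the logarithm of the sum over all tuples of matchings is the sum of the individual logarithms. Let $D_i\subset D$ be rectangles with disjoint interiors. Keep in $\cZ(D,h)$ only the configurations that agree with $h$ outside the interiors of the $D_i$, and one monomial in each remaining cell. Since the weights are at least $1$, we obtain
\begin{equation}\label{super}
\omega(\log\cZ(D,h))\ \ge\ \sum_i\omega(\log\cZ(D_i,h))\ \ge\ 0\qquad(\omega\text{ centered}).
\end{equation}

\section{Quantum Ptolemy inequality}\label{s:pt}

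Take a network with $4n$ free terminals, in which $|I|=n$ and all $\Delta_I\neq0$. Divide the terminals into four consecutive blocks of size $n$, in clockwise order, and order each block arbitrarily. For $\nu\in\Z_{\ge0}^4$ with $|\nu|=n$, let $a_\nu=a_I$, where $I$ contains the first $\nu_i$ terminals of block $i$.

Each $o\in\Z^4_{\ge0}$ with $|o|=n-2$ defines an \emph{octahedron} with the six vertices $o+e_i+e_j$, $i\neq j$, which we abbreviate to $ij$. There are $V=\binom{n+1}3$ octahedra. Let $Y_o$ be the $Y$ of Proposition \ref{pr:pl}(iii). Then
\begin{equation}\label{six}
\phi(Y_o)-pY_o=a_{13}+a_{24}-p(a_{14}+a_{23})-(1-p)(a_{12}+a_{34}).
\end{equation}
Put $H(p)=-p\log p-(1-p)\log(1-p)$. Classically the minimum of \eqref{six} is $H(p)$.

\begin{theorem}\label{th:pt}
For $0<p<1$ there is a sequence $\epsilon_n\to0$, depending only on $p$ and $\hbar$, such that every state satisfies
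\[
\frac1V\sum_o\omega\bigl(\phi(Y_o)-pY_o\bigr)\ \ge\ \gamma H(p)-\epsilon_n .
\]
\end{theorem}

\subsection{Mutation sequence}
Number the octahedra $1,\dots,V$ so that $o_2+o_4$ is nondecreasing. Let $\Sigma_0=\{\nu\mid\nu_2\nu_4=0\}$, and obtain $\Sigma_j$ from $\Sigma_{j-1}$ by replacing the vertex $13$ of the $j$th octahedron by its vertex $24$. The other four vertices lie in both sets, and $\Sigma_V=\{\nu\mid\nu_1\nu_3=0\}$.

If $\nu'-\nu$ has the signs $(-,+,-,+)$, then $\nu$ is removed no later than $\nu'$ is created. So by Proposition \ref{pr:pl}(ii) the $a_\nu$ with $\nu\in\Sigma_j$ form a Weyl family. For $\nu\in\Sigma_{j-1}\cap\Sigma_j$, conjugation by $e^{ita_\nu}$ shifts each $a$ in \eqref{oct} by a constant. As $\phi(y+c)-\phi(y)$ is constant only for $c=0$, we get $\br{Y_j}{a_\nu}=0$.

Put $\alpha_\nu=a_\nu$ on $\Sigma_0$, and let $E$ be the space with these $\alpha_\nu$ as a basis. Extend $\alpha$ by the linear rule $\alpha_{13}+\alpha_{24}=\alpha_{12}+\alpha_{34}$, and let $\beta_j=\alpha_{14}+\alpha_{23}-\alpha_{12}-\alpha_{34}$ for the $j$th octahedron. By induction from \eqref{oct},
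\begin{equation}\label{Uj}
a_\nu=U_j^{-1}\alpha_\nu U_j\ \ (\nu\in\Sigma_j),\qquad Y_j=U_{j}^{-1}\beta_jU_{j},\qquad U_j=\Phi(\beta_j)\cdots\Phi(\beta_1).
\end{equation}
Moreover $\br{\beta_j}{\alpha_{13}}=-1$, and $\br{\beta_j}{\alpha_\nu}=0$ for $\nu\in\Sigma_{j-1}\cap\Sigma_j$. In particular all the brackets $\br{\beta_j}{\alpha_\nu}$ are integers.

In $S=\sum_j\beta_j$, the contributions of a given $\alpha_\nu$ cancel unless $\nu$ is supported on $12$, $34$, $14$ or $23$. Those $\nu$ belong to every $\Sigma_j$. Hence $S=\sum_jY_j$, and $S$ commutes with all $\beta_j$. Also, a vertex contributes only between its creation and its removal. So $\sum_{j>i}\beta_j$ is a combination of the $\alpha_\nu$ with $\nu\in\Sigma_{i-1}\cap\Sigma_i$, which gives
\begin{equation}\label{bal}
\sum_{j>i}\br{\beta_j}{\beta_i}=0\qquad(1\le i\le V).
\end{equation}

\subsection{Crossing estimate}
Let $\theta_1,\theta_2,\theta_3>0$ have sum $\pi\gamma$. Put
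\[
\psi_{12}(y)=e^{\theta_1y/\hbar}\,\Phi(y+i\theta_1+i\theta_2),
\]
and define $\psi_{23},\psi_{31}$ by cyclic permutation. These are Schwartz functions. The Fourier transformation formula for $\Phi$ \cite{FKV,AK} reads
\begin{equation}\label{four}
\psi_{12}(y)=\int k(t)e^{ity/\bb}dt,\qquad k(t)=(\text{constant phase})\,e^{-i\pi t^2}\psi_{23}(-2\pi\bb t),
\end{equation}
and likewise for its cyclic permutations.

\begin{lemma}\label{le:cross}
Let $\mu$ be either of $\max(1,\sup|\psi_{23}|)$ and $\max(1,\sup|\psi_{31}|)$. There is a constant $C$, depending only on $\theta$ and $\hbar$, such that in every Weyl representation of the $\beta_j$ and for all real $c_j$,
\[
\|\psi_{12}(\beta_V+c_V)\cdots\psi_{12}(\beta_1+c_1)\|\le C^{n^2}\mu^V .
\]
\end{lemma}

\begin{proof}
By the Stone--von Neumann theorem, any two irreducible Weyl representations differ by real shifts of the generators. Since the $c_j$ are arbitrary, it suffices to treat one nonzero representation.

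Let $\Lambda$ be the lattice generated by the $\beta_j$ in $E$ modulo the radical of the form. Choose signs $\varepsilon(\lambda)$ with $\varepsilon(\lambda+\lambda')=(-1)^{\br\lambda{\lambda'}}\varepsilon(\lambda)\varepsilon(\lambda')$. We use functions $F$ on $\Lambda_\R$ with
\[
F(x+\lambda)=\varepsilon(\lambda)e^{i\pi\br\lambda x}F(x),\qquad (e^{i\beta/\bb}F)(x)=e^{-i\pi\br x\beta}F(x+\beta),
\]
and the $L^2$ norm for the Haar probability measure on $\Lambda_\R/\Lambda$. By \eqref{four},
\begin{align*}
\psi_{12}(\beta_j+c_j)F(x)&=\int_0^1K_j(t,\br x{\beta_j})\,F(x+t\beta_j)\,dt,\\
K_j(t,\varsigma)&=e^{ic't}\sum_{m\in\Z}k(t+m)\,e^{ic''(t+m)}e^{-i\pi(t+2m)\varsigma},
\end{align*}
with real $c',c''$. The integrand has period $1$ in $t$, and $|K_j|\le C$.

Apply this formula $V$ times, with $x_V=x$ and $x_{j-1}=x_j+t_j\beta_j$. For $\nu\in\Sigma_j$ the \emph{spin} $\eta_\nu=\br{x_j}{\alpha_\nu}$ does not depend on $j$, and the arguments of $K_j$ are
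\[
t=\eta_{12}+\eta_{34}-\eta_{13}-\eta_{24},\qquad \varsigma=\eta_{14}+\eta_{23}-\eta_{12}-\eta_{34}.
\]
So we may integrate over the spins outside $\Sigma_V$, each in $[0,1]$, instead of the $t_j$. The factor $F(x_0)$ depends only on the spins in $\Sigma_0$. Its modulus integrates to $\|F\|_{L^1}\le\|F\|_{L^2}$, because the $\beta_j$ generate $\Lambda$. The norm is therefore at most the supremum of $|\mathcal K|$, where $\mathcal K$ is the integral of $\prod_jK_j$ over the interior spins (all $\nu_i>0$), the others being fixed.

We estimate $\mathcal K$ by sweeping through the octahedra in another direction. Regard $K_j$ as a kernel in $(\eta_{14},\eta_{23})$. It is a series in the orthonormal functions $e^{-2\pi i(m+t/2)\eta}$ on $[0,1]$, with coefficients of modulus $|k(t+m)|$. Its operator norm is thus at most $\sup|\psi_{23}|$.

Regard it instead as a kernel in $(\eta_{12},\eta_{34})$. Then $d=t+\varsigma$ is fixed. Substituting $\varsigma=d-t$ produces the factor $e^{i\pi(t+m)^2}$, which cancels the Gaussian in \eqref{four}. Up to a phase this leaves
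\[
K_j=e^{ic_1t}\sum_m\psi_{23}\bigl(-2\pi\bb(t+m)\bigr)e^{ic_2(t+m)}
\]
with real $c_1,c_2$. By Poisson summation and \eqref{four}, the Fourier coefficients of this sum are bounded by $\sup|\psi_{31}|$. So is the operator norm.

Order the octahedra by $o_2+o_3$ in the first case and by $o_3+o_4$ in the second. Then $\mathcal K$ is a product of $V$ operators between $L^2$ spaces of the current interior spins, each replacing one spin and depending on four others. A factor that replaces an interior spin by an interior spin has norm at most $\mu$. The remaining $O(n^2)$ factors have norm at most $C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:pt}}
Decompose the representation of the $\beta_j$ along the spectrum of $S$. We may thus assume that $S=V\bar y$ is a number. Let
\[
U(z)=\Phi(\beta_V+z)\cdots\Phi(\beta_1+z),\qquad G(z)=(U(0)\xi,U(z)\xi).
\]
For small $\epsilon>0$ put $\tau=\pi\gamma-\epsilon$. The function $G$ is bounded and holomorphic in $0<\mathrm{Im}\,z<\tau$, continuous up to the boundary, and $|G|\le1$ on $\R$. By \eqref{Uj},
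\begin{equation}\label{Gder}
\log|G(iy)|=-\frac y\hbar\sum_j\omega(\phi(Y_j))+o(y)\qquad(y\downarrow0).
\end{equation}

For $\theta_1+\theta_2=\tau$ and real $x$ we have
\[
\psi_{12}(\beta_V+x)\cdots\psi_{12}(\beta_1+x)=e^{\theta_1V(\bar y+x)/\hbar}\,U(x+i\tau).
\]
Indeed, at fixed $\tau$ this follows from \eqref{bal} when $\theta_1$ is imaginary, and both sides are holomorphic in $0<\mathrm{Re}\,\theta_1<\tau$.

Since $\phi'$ is bounded near $\R$, \eqref{phi} gives $\hbar\log|\Phi(y+2i\epsilon)|\le-2\epsilon\max(0,y)+C\epsilon$. Hence $\sup|\psi_{ab}|\le e^{C\epsilon}$ whenever $\theta_a=\theta_b=\epsilon$. Apply Lemma \ref{le:cross} with $\theta_1=\theta_3=\epsilon$ and with $\theta_2=\theta_3=\epsilon$. We obtain
\[
\frac\hbar V\log|G(x+i\tau)|\le\delta-\epsilon(\bar y+x)-(\tau-2\epsilon)\max(0,\bar y+x),\qquad\delta=C\epsilon+C_\epsilon/n .
\]

The Poisson kernel of the upper edge of the strip, at the point $iy$, is asymptotic to $y/\tau$ times the probability density $\frac{\pi}{4\tau}\cosh^{-2}\frac{\pi x}{2\tau}$. Since $\log|G|$ is subharmonic, \eqref{Gder} yields
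\[
\frac1V\sum_j\omega(\phi(Y_j))\ \ge\ \frac{\epsilon\bar y-\delta}\tau+\frac{\tau-2\epsilon}\pi\log(1+e^{\pi\bar y/\tau}).
\]
Use $\log(1+e^z)\ge p'z+H(p')$, where $\epsilon+(\tau-2\epsilon)p'=\tau p$. The right side is then at least
\[
p\bar y+\frac{\tau-2\epsilon}\pi H(p')-\frac{\delta}{\tau}.
\]
Let $n\to\infty$ and then $\epsilon\to0$. \qed

\section{Monge--Amp\`ere inequality and the lower bound}\label{s:low}

\subsection{Free energy functionals}
We consider real functions $W(D,h)$ of a lattice rectangle and its boundary spins, subject to some of the following conditions.
\begin{itemize}
\item[(W1)] $W$ is translation invariant and $0\le W(D,h)\le C\operatorname{diam}(D)^2$. On one cell in the first four configurations of \eqref{L}, it equals $\log r,\log s,\log f,\log g$.
\item[(W2)] $W(D,h)\ge\sum_iW(D_i,h)$ for rectangles $D_i\subset D$ with disjoint interiors.
\item[(W3)] Theorem \ref{th:pt}, written by means of \eqref{six}, holds with $W$ in place of $\omega(a_\nu)$ for any four blocks of boundary spins to which it applies.
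\end{itemize}
The function $\cE$ satisfies (W1) and (W2), by \eqref{super} and by testing on a product of Gaussian states.

An integer valued function on a subset of $\Z^2$ extends to a height function if and only if
\begin{equation}\label{ext}
h(x',y')-h(x,y)\le\max(0,y'-y)+\max(0,x-x')
\end{equation}
for all pairs of points. In particular, let $\rho\in(0,1)^2$. Pieces of height functions that are within $R$ of $\bar h_\rho$ can be joined whenever their distance is at least $C(R+1)$, where $C$ is locally bounded in $\rho$.

\begin{lemma}\label{le:dens}
Assume {\rm (W1)} and {\rm (W2)}, and let $\rho\in(0,1)^2$.

{\rm (i)} The limit $\bar W(\rho)=\lim n^{-2}W(\square_n,h_\rho)$ exists.

{\rm (ii)} Let $D_n=[0,Ln]\times[0,n]$ with $L\ge1$, and let $\epsilon\le K$. Suppose that $|h_n-\bar h_\rho|\le Kn$ on $\partial D_n$, and that $|h_n-\bar h_\rho|\le\epsilon n$ at the points of $\partial D_n$ farther than $Kn$ from both vertical sides. Then
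\[
\limsup_{n\to\infty}\,|n^{-2}W(D_n,h_n)-L\bar W(\rho)|\le C(\epsilon L+K+K^2),
\]
with $C$ locally bounded in $\rho$.

{\rm (iii)} $\bar W$ is continuous, and $\liminf(\bar W-\sigma_\gamma)\ge0$ at the boundary of $[0,1]^2$.

{\rm (iv)} If $h$ is as in {\rm (C2)} and its slope lies in $(0,1)^2$ almost everywhere, then
\[
\liminf n^{-2}W(\square_n,h_{\rm DW})\ge\int\bar W(\rho(h)).
\]
\end{lemma}

\begin{proof}
A region on whose boundary the height is $h_\rho$ can be packed with translates of $(\square_k,h_\rho)$, separated by corridors of bounded width. So (W2) gives (i).

For (ii), join $h_n|_{\partial D_n}$ to $h_\rho$ on both sides of $\partial D_n$, within a neighbourhood of area $O(\epsilon L+K+K^2)n^2$. Packing the rest of $D_n$ gives the lower bound. Packing the rest of a larger square around $D_n$, and applying (i) to that square, gives the upper bound.

Continuity follows from (ii) with $L=1$. Applying (W2) to the single cells of $h_\rho$ shows that $\bar W$ dominates the bilinear interpolation of $\log r,\log f,\log g,\log s$. This interpolation equals $\sigma_\gamma$ on the boundary, which proves (iii).

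For (iv), use the theorems of Rademacher and Vitali. They give finitely many disjoint squares, covering most of the area, on each of which $h$ is as close to linear as we wish and $\bar W(\rho(h))$ is close to its mean. Apply (W2) and (ii) to the height function $\lfloor nh(\cdot/n)\rfloor$.
\end{proof}

\subsection{The differential inequality}

\begin{theorem}\label{th:MA}
Assume {\rm (W1)--(W3)}. For every positive definite $2\times 2$ matrix $A$,
\begin{equation}\label{MA}
\operatorname{tr}(A\,D^2\bar W)\le-2\pi\gamma\sqrt{\det A}
\end{equation}
in the sense of distributions. Consequently, either $\bar W=\sigma_\gamma$ on all of $(0,1)^2$ or $\bar W>\sigma_\gamma$ on all of $(0,1)^2$.
\end{theorem}

\begin{proof}
It suffices to show that, for $\lambda>0$ and rational $\varsigma$,
\begin{equation}\label{goal}
(\partial_2+\varsigma\partial_1)^2\bar W+\lambda^2\partial_1^2\bar W\le-2\pi\gamma\lambda
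\end{equation}
near any given $\rho^0\in(0,1)^2$.

\emph{Step 1: blocks.} Fix a small rational $\delta$ and a large even $m$, and put $L=m\delta+|\varsigma|$. We mark $2m+2$ blocks on the boundary of $[0,Ln]\times[0,n]$. They are the left side $\mathsf L$, the right side $\mathsf R$, consecutive segments $\mathsf B_1,\dots,\mathsf B_m$ of length $\delta n$ on the bottom, and segments $\mathsf T_i$ on the top, displaced from $\mathsf B_i$ by $\varsigma n$ to the right. Outside the blocks take the spins of $h_{\rho^0}$. In a block $\mathsf A$, let $I$ be an initial segment of size $n\xi_{\mathsf A}$, where $\sum_{\mathsf A}\xi_{\mathsf A}$ is fixed by spin conservation. Let $\xi^0$ correspond to the densities $\rho^0$.

By \eqref{ext}, such boundary spins admit a configuration if the total spin that they force on each vertical and each horizontal line lies between $0$ and the length of the line. This will hold with a margin of order $n$ for all $\xi$ used below.

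Let $F(\xi)$ be a weak-$*$ limit of the bounded functions $n^{-2}W$. Take four blocks in cyclic order. Apply (W3) to the next $k$ spins in each of them, and sum against a smooth nonnegative test function of $\xi$. The right side of \eqref{six} annihilates affine functions of $\nu$. So Taylor's formula gives, as $n\to\infty$ and then $k\to\infty$,
\begin{equation}\label{D}
\bigl(\partial_1\partial_3+\partial_2\partial_4-p(\partial_1\partial_4+\partial_2\partial_3)-(1-p)(\partial_1\partial_2+\partial_3\partial_4)\bigr)F\ge\gamma H(p).
\end{equation}
The operator is unchanged when the same vector is added to all four $\partial_i$. Reversing the cyclic order only replaces $p$ by $1-p$.

\emph{Step 2: an elliptic combination.} Introduce the vector fields
\[
N=\partial_{\mathsf L}-\partial_{\mathsf R},\qquad P_i=\partial_{\mathsf B_i}-\tfrac12(\partial_{\mathsf L}+\partial_{\mathsf R}),\qquad Q_i=\partial_{\mathsf T_i}-\tfrac12(\partial_{\mathsf L}+\partial_{\mathsf R}).
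\]
For $i<j$ let $d=\pi(j-i)\delta/\lambda$. Use \eqref{D} for $(\mathsf L,\mathsf B_i,\mathsf B_j,\mathsf R)$ with $p=1-e^{-d}$, and for $(\mathsf L,\mathsf B_j,\mathsf R,\mathsf T_i)$ with $p=p'=1/(1+e^d)$. The results are
\begin{align*}
P_iP_jF&\le\bigl(\tfrac14N^2+\tfrac12\coth\tfrac d2\,N(P_j-P_i)\bigr)F-\gamma H(p)/p,\\
P_jQ_iF&\ge\bigl(\tfrac14N^2+\tfrac12\tanh\tfrac d2\,N(P_j-Q_i)\bigr)F+\gamma H(p').
\end{align*}
The same inequalities hold with $P$ and $Q$ interchanged. Together the four give
\[
(P_i-Q_i)(P_j-Q_j)F\le\frac{N(P_j+Q_j-P_i-Q_i)F}{\sinh d}-2\gamma J(d),\qquad J(d)=\frac{H(p)}p+H(p').
\]

Sum this over the pairs with $j-i$ odd. The left side becomes $A_1A_2F$, where $A_1$ and $A_2$ are the sums of $P_i-Q_i$ over odd and even $i$. On the right we get $N\sum_ic_i(P_i+Q_i)F$, where $|c_i|\le\sum_{k\ge\min(i,m+1-i)}1/\sinh(\pi k\delta/\lambda)$. Write
\[
\sum_ic_i(P_i+Q_i)=M-cN,\qquad M=\sum_{i\le m/2}c_i(P_i+Q_i-N)+\sum_{i>m/2}c_i(P_i+Q_i+N).
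\]
Thus
\begin{equation}\label{sum}
(A_1A_2+cN^2-NM)F\le-2\gamma\sum_{\rm pairs}J(d).
\end{equation}
As $m\to\infty$, we have $c\to2\sum_{k\ \rm odd}k/\sinh(\pi k\delta/\lambda)$ and $L^{-1}\sum J\to\delta^{-1}\sum_{k\ \rm odd}J(\pi k\delta/\lambda)$. Moreover $\int_0^\infty x\,dx/\sinh x=\pi^2/4$ and $\int_0^\infty J=\pi^2/3+\pi^2/6$. So, letting $m\to\infty$ and then $\delta\to0$,
\begin{equation}\label{const}
4\delta^2c\to\lambda^2,\qquad 8\gamma\delta^2L^{-1}\sum J\to2\pi\gamma\lambda .
\end{equation}

\emph{Step 3: evaluation of $F$.} Put
\[
\xi=\xi^0+t_0N+2\delta(t_1A_1+t_2A_2)+t_3\,\frac{\delta^2}{\log(1/\delta)}M .
\]
We have $|c_i|\le C\delta^{-1}\log(1/\delta)$ and $\sum|c_i|\le C\delta^{-2}$. Hence these $\xi$ are allowed for all $t$ in a neighbourhood of $0$ that is independent of $m$ and $\delta$. The direction $M$ changes the boundary height by at most $\delta n$, except within a distance $O_\delta(n)$ of the vertical sides. Away from those sides the height is within $O(\delta n)$ of a linear function of slope
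\[
\rho(t)=\rho^0+t_0(1,0)+(t_1+t_2)(\varsigma,1).
\]
By Lemma \ref{le:dens}(ii), $F=L\bar W(\rho(t))+O(\delta L)+O_\delta(1)$. This remains true under sufficiently small displacements in the other directions of $\xi$.

Test \eqref{sum} against a function of $t$ times an approximate identity in the other directions, and multiply by $4\delta^2/L$. As $\rho(t)$ does not involve $t_3$, the term $NM$ contributes $O(\delta\log(1/\delta))$ in the limit $m\to\infty$. Now \eqref{const} gives \eqref{goal}.

\emph{Step 4: comparison.} Mollifications of $\bar W$ satisfy \eqref{MA} pointwise, so we may let $A=(-D^2\sigma_\gamma)^{-1}$ depend on $\rho$. By (C1) the right side of \eqref{MA} is then $-2=\operatorname{tr}(A\,D^2\sigma_\gamma)$. Thus $\bar W-\sigma_\gamma$ is a locally uniform limit of supersolutions of the elliptic operator $\operatorname{tr}(A\,D^2)$. The last assertion follows from Lemma \ref{le:dens}(iii) and the strong minimum principle.
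\end{proof}

\subsection{Lower bounds}\label{ss:avg}
Fix a continuous function $0\le\vartheta\le1$, not identically zero, with compact support in $(0,1)^2$. Given centered states $\omega_n$ on $\square_n$, set
\begin{equation}\label{avg}
W_n(D,h)=\sum_{z\in\Z^2}\vartheta(z/n)\,\omega_n\bigl(\log\cZ(D+z,h(\cdot-z))\bigr)\Big/\sum_{z\in\Z^2}\vartheta(z/n).
\end{equation}
For fixed $(D,h)$ this is defined for large $n$. Any pointwise limit of the $W_n$ satisfies (W2) and (W3), by \eqref{super} and Theorem \ref{th:pt}.

\begin{proposition}\label{pr:low}
$\bar\cE\ge\sigma_\gamma$ on $(0,1)^2$.
\end{proposition}

\begin{proof}
Choose $\omega_n$ with $\omega_n(\log\cZ(\square_n,h_\rho))\le\cE(\square_n,h_\rho)+1$. Let $k=C\operatorname{diam}D$. Copies of $(D,h)$, placed at the points of a coset of $k\Z^2$ that lie near $n\operatorname{supp}\vartheta$, can be completed to a height function with boundary values $h_\rho$. By \eqref{super}, the sum of the expectations in \eqref{avg} over all these cosets, without the weights $\vartheta$, is at most $k^2(\cE(\square_n,h_\rho)+1)$.

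Hence $W_n(D,h)\le C\operatorname{diam}(D)^2$. Since $\vartheta$ is uniformly continuous, the same bound shows that a subsequential limit $W$ is translation invariant. So $W$ satisfies (W1)--(W3).

For $(D,h)=(\square_l,h_\rho)$ we can take $k=l+C$, which gives $\bar W(\rho)\le\bar\cE(\rho)/\int\vartheta$. Apply Theorem \ref{th:MA} and let $\int\vartheta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torus}]
Averaging over small Weyl translations shows that smooth vectors in the form domain of $T_n$ are a form core. Take such a unit vector, and average the resulting state over the translations of the torus. This leaves $\omega(T_n)$ unchanged and makes the means of all coordinates and momenta of $\mathcal U$ vanish.

Tensor with a real Gaussian on $\mathcal U^\perp$ that is centered at $0$ and narrow. We get a centered state on $\square_n$, with $\omega(T_n)$ changed as little as we wish. The boundary spins of $h_\rho$ are periodic, so $T_n\ge\cZ(\square_n,h_\rho)$. Hence $\log\omega(T_n)\ge\cE(\square_n,h_\rho)$, and Proposition \ref{pr:low} applies.
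\end{proof}

\section{Free boson states and the upper bound}\label{s:up}

\subsection{Sharpness of the Ptolemy inequality}

\begin{proposition}\label{pr:sharp}
For $0<p<1$ and every $n$ there are a network with four blocks as in Section \ref{s:pt} and a state such that
\[
\sum_o\omega\bigl(\phi(Y_o)-pY_o\bigr)\le K H(p)+1,\qquad K=\gamma V+\bb^2n^2 .
\]
\end{proposition}

\begin{proof}
\emph{The network.} Let $L$ be large and even. For $1\le k\le n$ take a horizontal path with vertices $(t,k)$, $|t|\le L+k$, and with edges carrying $0$. For $t\equiv k$ mod $2$, join $(t,k)$ to $(t,k+1)$ by a rung carrying $\varphi_k(t)-\varphi_{k+1}(t)$. The points $(t,n+1)$ are black terminals, $\varphi_{n+1}=0$, and
\[
\br{\varphi_k(t)}{\varphi_l(t')}=\tfrac12\delta_{kl}\operatorname{sgn}(t'-t).
\]
Put $x_0=-\sum_k\varphi_k(t_*)$ with $t_*$ to the left of the graph. Only differences $\varphi_k(t)-\varphi_k(t')$ occur in $\ell_m$. For the hexagon between the rungs $(t,k)$ and $(t+2,k)$, both sides of \eqref{Q} equal
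\[
m_{t,k}+m_{t+2,k}-m_{t+1,k-1}-m_{t+1,k+1}.
\]
So this is a network.

A matching uses $k$ rungs $t^{(k)}_1<\dots<t^{(k)}_k$ at level $k$, and successive levels interlace. Every $n$-subset $I=t^{(n)}$ of the terminals occurs. We use four blocks, each consisting of $n$ consecutive terminals ordered from the left, and fix the other terminals.

\emph{The state.} For $c=\sum_tc_t\varphi_k(t)$ with $\sum_t c_t=0$, put
\[
\|c\|^2=\frac\hbar{8\pi}\int_{-\pi}^\pi\Bigl|\sum_tc_te^{i\kappa t}\Bigr|^2\Bigl|\cot\frac\kappa2\Bigr|\,d\kappa,
\]
and let different $k$ be orthogonal. The Fourier series of $\operatorname{sgn}$ is $\pm i\cot(\kappa/2)$, so $\hbar|\br c{c'}|\le2\|c\|\|c'\|$. Hence there is a Gaussian state with $\omega(e^c)=e^{\|c\|^2/2}$. It is invariant under shifts of $t$. Since $\int_{-\pi}^\pi(1-\cos\kappa d)|\cot\frac\kappa2|\,d\kappa=4\log d+O(1)$, we have
\[
\omega(e^c)\asymp\prod_{t<t'}|t-t'|^{-\bb^2c_tc_{t'}}
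\]
for a bounded number of bounded charges on one level.

The value $\omega(a_I)$ does not depend on $t_*$, as long as $t_*$ is to the left of $I$. Indeed, moving $t_*$ adds to every $\ell_m$ one vector $c$ of mean zero, with $\br c{\ell_m}$ a nonzero constant. This is effected by conjugation with a Gaussian function of $c$, which also takes $a_I$ to $a_I+c$.

Let $I$ have diameter $O(T)$, and take $t_*$ at a distance of order $T$ from it. Write $\mathrm V$ for the Vandermonde product. Then
\[
\omega(\Delta_I)\le C_nT^{n\bb^2}\,\mathrm V(I)^{-\bb^2}\sum_{t^{(1)},\dots,t^{(n-1)}}\ \prod_{k<n}\Bigl(\mathrm V(t^{(k)})^{-2\bb^2}\prod_{i,j}|t^{(k)}_i-t^{(k+1)}_j|^{\bb^2}\Bigr).
\]
All the distances here are at least $1$, so the sum is at most $C_n$ times the integral over real interlacing arrays. The Dixon--Anderson integral \cite{An} states that
\[
\int\mathrm V(t^{(k)})\prod_{i,j}|t^{(k)}_i-t^{(k+1)}_j|^{\gamma-1}\,dt^{(k)}=\frac{\Gamma(\gamma)^{k+1}}{\Gamma((k+1)\gamma)}\,\mathrm V(t^{(k+1)})^{2\gamma-1}.
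\]
As $2\gamma-1-2\bb^2=1$, it can be applied level by level. The result is
\begin{equation}\label{vand}
0\le\omega(a_I)\le\log\omega(\Delta_I)\le\gamma\log\mathrm V(I)+n\bb^2\log T+C_n .
\end{equation}

\emph{Averaging over scales.} For two blocks whose left ends are $2T$ apart, $T\ge n$, let $D(T)$ be the sum of $\omega(a_I)$ over the sets $I$ that have $k$ terminals in the first block and $n-k$ in the second, $0<k<n$. We have $\sum_k k(n-k)=V$. So \eqref{vand} gives
\[
0\le D(T)\le K\log T+C_n .
\]
Interpolate $D$ linearly between integers.

The sum of \eqref{six} over $o$ telescopes. For blocks with left ends $2T_1<\dots<2T_4$, up to a common shift, its expectation is $\sum_{i<j}c_{ij}D(T_j-T_i)$, where
\[
c_{13}=c_{24}=1,\qquad c_{14}=c_{23}=-p,\qquad c_{12}=c_{34}=p-1 .
\]
Choose $\tau_1<\dots<\tau_4$ such that, with $\tau_{ij}=\tau_j-\tau_i$, we have $p=\tau_{14}\tau_{23}/(\tau_{13}\tau_{24})$. Ptolemy's identity gives $\sum c_{ij}\log\tau_{ij}=H(p)$.

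Take $T_i=\lfloor\lambda\tau_i+\zeta\rfloor$ with $\zeta$ uniform in $[0,1)$. The mean over $\zeta$ of the above expectation is $\sum c_{ij}D(\lambda\tau_{ij})$. The integral $M(\epsilon)=\int_n^\infty D(T)T^{-1-\epsilon}dT$ satisfies $0\le M(\epsilon)\le K\epsilon^{-2}+O(\epsilon^{-1})$. Therefore, for a fixed large $\lambda_0$ and $\epsilon\to0$,
\[
\epsilon\int_{\lambda_0}^\infty\sum c_{ij}D(\lambda\tau_{ij})\,\frac{d\lambda}{\lambda^{1+\epsilon}}
=\epsilon M(\epsilon)\sum c_{ij}\tau_{ij}^\epsilon+o(1)\le KH(p)+o(1).
\]
The measure on the left has mass tending to $1$. So some choice of $\lambda$ and $\zeta$ has the required property.
\end{proof}

\subsection{Transfer to the six-vertex model}

\begin{proposition}\label{pr:dw}
For every $N$ and $\epsilon>0$ there is a centered state on $\square_N$ such that every subsquare $D$ of side $m$ satisfies
\[
\omega(\log\cZ(D,h_{\rm DW}))\le\tbinom{m+1}2c_\gamma+\epsilon .
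\]
\end{proposition}

\begin{proof}
Define $p$ by $\gamma\log\frac p{1-p}=\log\frac{fg}{rs}$, and take the state of Proposition \ref{pr:sharp} with $n\to\infty$.

\emph{Local averages.} Fix $R$, let $O'=\{o\mid\text{all }o_i\ge R\}$, and let $d\in\Z^4$ have sum $0$ and $|d_i|\le R$. Write $\bar Y$ and $\bar\phi$ for the averages of $\omega(Y_o)$ and $\omega(\phi(Y_o))$ over $O'+d$. By \eqref{phi}, $\phi(y)-py\ge0$. Hence $\bar\phi-p\bar Y\le\gamma H(p)+o(1)$.

The set $O'+d$ consists of the octahedra of four smaller blocks. So Theorem \ref{th:pt} gives $\bar\phi-p'\bar Y\ge\gamma H(p')-o(1)$ for every $p'$. Letting $p'$ tend to $p$ from both sides, we find
\begin{equation}\label{means}
\bar Y\to\log\frac{fg}{rs},\qquad \bar\phi\to-\gamma\log(1-p)=c_\gamma-\log(rs).
\end{equation}

\emph{Face variables.} Use the coordinates $(x,y,t)=(\nu_1+\nu_2,\nu_1+\nu_4,\nu_2+\nu_4)$, and label the octahedra by their centers. Then
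\[
Y(x,y,t)=a(x,y+1,t)+a(x,y-1,t)-a(x+1,y,t)-a(x-1,y,t).
\]
By \eqref{oct},
\begin{equation}\label{Ysys}
Y(x,y,t+1)=U^{-1}\bigl(Y(x+1,y,t)+Y(x-1,y,t)-Y(x,y,t-1)\bigr)U,
\end{equation}
where $U$ is the product of $\Phi(Y)$ over the four neighbours of $(x,y)$ at time $t$.

The faces of the network of $\square_N$ form a checkerboard. Place it near a point of $O'$, with the $x$ axis crossing the edges weighted by $f$ and $g$. Assign $Y(x,y,t)$ to the faces at cells and $-Y(x,y,t-1)$ to the faces at lattice points. By Section \ref{s:pt}, $Y(x,y,t)$ has bracket $-1$ with $a(x,y,t-1)$, and $Y(x,y,t-1)$ has bracket $1$ with $a(x,y,t)$. Their brackets with the other $a$'s at the times $t-1$ and $t$ vanish.

It follows that the assigned elements have the same brackets as the face variables in Section \ref{s:net}, and that they are independent and lie in a nondegenerate subspace. Adjoin canonical pairs in a Gaussian state to this subspace. By Witt's theorem, the assignment then extends to all the $u$'s and $v$'s. This defines a state on $\square_N$. Let $\omega$ be the average of these states over $O'$, with $R$ large in terms of $N$.

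\emph{Shuffling.} With the domain wall condition, the network of $D$ is the Aztec diamond graph of order $m$. It has a unique matching $m_0$ made of edges parallel to those weighted by $r$ and $s$. This matching has two edges in each of the $m$ diagonal cells and one edge in every other cell. The constant term of $\ell_{m_0}$ is $\binom{m+1}2\log(rs)$.

Apply the square move at all cells, and then remove the forced edges and contract. The result is the Aztec diamond graph of order $m-1$ \cite{Pr}. By the formulas in the proof of Lemma \ref{le:moves}, the face variables evolve by \eqref{Ysys}, and $m_0$ goes over to the matching of the same kind. By \eqref{ad} and \eqref{Q}, $\ell_{m_0}$ gains one term $\phi(Y)$ for each diagonal cell. Iterating, we obtain
\[
\log\cZ(D,h_{\rm DW})=\ell_{m_0}+\sum\phi(Y),
\]
with $\binom{m+1}2$ terms in the sum.

Finally, center $\omega$ by subtracting the means from all $u$ and $v$. Each $\ell_m-\ell_{m_0}$ is a fixed combination of face variables, and by \eqref{means} centering changes these by $o(1)$. So in the centered state
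\[
\omega(\log\cZ(D,h_{\rm DW}))=\tbinom{m+1}2\bigl(\log(rs)+c_\gamma-\log(rs)\bigr)+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Insert the states of Proposition \ref{pr:dw}, with $\epsilon=1/N$, into \eqref{avg}. By \eqref{ext}, any $(D,h)$ fits in the middle of a domain wall square of side $C\operatorname{diam}D$. So the terms in \eqref{avg} are bounded by $C\operatorname{diam}(D)^2$. A subsequential limit $W$ therefore satisfies (W1)--(W3), and
\begin{equation}\label{Wdw}
\cE\le W,\qquad W(\square_m,h_{\rm DW})\le\tbinom{m+1}2c_\gamma .
\end{equation}

Let $h^*$ be a maximizer in (C2). Its slope lies in $(0,1)^2$ on a set of positive measure. Otherwise (C1) and (C2) would give
\[
\frac{c_\gamma}2=\int\sigma_{\gamma/2}(\rho(h^*))\le \frac{c_{\gamma/2}}2<\frac{c_\gamma}2 .
\]

The functions $h_\epsilon=(1-\epsilon)h^*+\epsilon\,y(1-x)$ have their slopes in $(0,1)^2$, and $\int\sigma_\gamma(\rho(h_\epsilon))\to c_\gamma/2$ as $\epsilon\to0$. By Lemma \ref{le:dens}(iv) and \eqref{Wdw}, $\int\bar W(\rho(h_\epsilon))\le c_\gamma/2$. In view of Fatou's lemma, this excludes the alternative $\bar W>\sigma_\gamma$ in Theorem \ref{th:MA}. Hence $\bar W=\sigma_\gamma$.

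Together with $\cE\le W$ and Proposition \ref{pr:low}, we get $\bar\cE=\sigma_\gamma$. Part (i) now follows from Lemma \ref{le:dens}(ii). In part (ii), the upper bound is \eqref{Wdw}, and the lower bound is Lemma \ref{le:dens}(iv) applied to $\cE$ and $h_\epsilon$. \qed

\section{Discussion}\label{s:dis}

\subsection{Summary}
We have shown that quantization changes the free energy of the free fermion six-vertex model by the rule \eqref{rule}, with no further correction at any $\hbar>0$. The results are listed in Table \ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c}
boundary condition & free energy per vertex & what is proved\\ \hline
fixed, slope $\rho$ & $\sigma_\gamma(\rho)$ & equality\\
domain wall & $c_\gamma/2$ & equality\\
periodic & $\mathcal R_\gamma(0)$ & lower bound for the spectrum
\end{tabular}
\end{center}
\caption{Free energy of the quantized six-vertex model, $\gamma=1+\hbar/2\pi$.}\label{tab}
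\end{table}

For $r=s=f=g=1$, the maximum of $\sigma_\gamma$ is $(1+\hbar/2\pi)\,2G/\pi$, where $G$ is Catalan's constant. In general this maximum takes the frozen value $\log r$ exactly when $r^{1/\gamma}\ge s^{1/\gamma}+f^{1/\gamma}+g^{1/\gamma}$, and similarly for the other three weights. Thus quantum fluctuations move the phase boundary and enlarge the liquid phase.

\subsection{On the periodic boundary condition}
The transfer matrix $T_n$ is a sum of $4^n$ operators $\cZ(\square_n,h)$. In a classical model such a sum has the free energy of its largest term. Here the terms do not commute, and we have not been able to bound the sum from above.

\begin{conjecture}\label{con}
$\displaystyle\lim_{n\to\infty}n^{-2}\log\inf\operatorname{spec}T_n=\mathcal R_\gamma(0)$.
\end{conjecture}

The same difficulty arises for curved boundary profiles other than the domain wall. For these we expect the free energy to be given by the classical variational principle with $\sigma_\gamma$ in place of $\sigma_1$.

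\end{document}
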